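\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sma}{\wedge}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\overline{\mathrm{H}}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
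\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}

\title{Exotic motivic self-maps of periodicity $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $2$-complete $\C$-motivic stable category has exotic periodicity operators $w_0=\eta, w_1, w_2,\dots$, and some power of each is known to occur as a self-map of a finite spectrum. We show that it is never necessary to pass to a power. For every $n$ we construct a finite cellular spectrum with a self-map that induces multiplication by $w_n$ on its nonzero $K(w_n)$-homology. Its motivic homology is free on generators in bidegrees $(2i,i)$. The case $n=2$ answers the question of finding a $w_2$-self-map of small period.
\end{abstract}

\maketitle

\section{Introduction}

The periodicity theorem of Hopkins and Smith \cite{HS} provides every finite spectrum of type $n$ with a self-map inducing a power of $v_n$. It does not say which power. The exponent matters, because it fixes the spacing of the resulting families in the stable stems, and at the prime $2$ it is hard to make it small. The basic examples with exponent $1$ are the spectrum $Y$ of Davis and Mahowald \cite{DM} at height $1$ and the spectra $Z$ of Bhattacharya and Egger \cite{BE} at height $2$.

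Motivic homotopy theory over $\C$ has a second sequence of periodicities, beginning with the non-nilpotent Hopf map $w_0=\eta$. Following a suggestion of Miller, Andrews \cite{An} found the next one. Gheorghe \cite{Gh} then constructed motivic fields $K(w_n)$ with
\[ K(w_n)_{*,*}=\F[w_n^{\pm1}],\qquad |w_n|=(2^{n+2}-3,\ 2^{n+1}-1). \]
We call a $2$-complete $\C$-motivic spectrum \emph{finite} if it lies in the thick subcategory generated by the completed spheres $\bS^{a,b}$.

\begin{defn}\label{def:selfmap}
Let $X$ be finite with $K(w_n)_{*,*}X\neq0$. A map $f\colon\Sigma^{r|w_n|}X\to X$, with $r\geq 1$, is a \emph{$w_n$-self-map of periodicity $r$} if $K(w_n)_{*,*}f$ is multiplication by $w_n^r$.
\end{defn}

Such a map is automatically nilpotent on $K(w_j)_{*,*}X$ for $j\ne n$. Indeed, this module lives in finitely many cosets of $\Z\cdot|w_j|$, and $|w_j|$ and $|w_n|$ are linearly independent.

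\begin{eg}
The map $\eta$ is a $w_0$-self-map of the sphere of periodicity $1$. Andrews' map $\Sigma^{20,12}\mathrm{C}\eta\to \mathrm{C}\eta$ is a $w_1$-self-map of periodicity $4$.
\end{eg}

\begin{rmk}
As in \cite{HS}, we ask for multiplication by $w_n^r$ and not merely for an isomorphism. Otherwise the periodicity would carry no information. A map of periodicity $r$ on $X$ has a companion matrix, which is a $K(w_n)$-equivalence of degree $|w_n|$ on a wedge of $r$ suspensions of $X$.
\end{rmk}

Krause \cite{Kr} proved that $w_n$-self-maps exist for every $n$, by a vanishing line argument that passes to an unspecified power. In his survey of the subject, Morris \cite{Mo} asks for a finite spectrum with a $w_2$-self-map of small period. To our knowledge, no example of periodicity $1$ was known for any $n\geq2$. We prove:

\begin{thm}\label{main}
For every $n\geq0$ there is a finite $2$-complete $\C$-motivic spectrum $Y_n$ with a $w_n$-self-map
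\[ f\colon \Sigma^{2^{n+2}-3,\,2^{n+1}-1}Y_n\longrightarrow Y_n \]
of periodicity $1$. Moreover:
\begin{enumerate}[(i)]
\item $\rH_{*,*}(Y_n;\F)$ is a free $\F[\tau]$-module on generators in bidegrees of the form $(2i,i)$, and
\item $K(w_j)_{*,*}Y_n=0$ for $j<n$.
\end{enumerate}
\end{thm}

By (i), the spectra $Y_n$ resemble the sphere and $\mathrm{C}\eta$. Their Betti realizations are nonzero and have only even cells, so the maps do not come from the algebraic category of $\mathrm{C}\tau$-modules. The K\"unneth isomorphism for $K(w_n)$, applied to $f\sma 1$ on $Y_n\sma Z$, gives:

\begin{cor}
A thick subcategory of finite spectra, closed under bigraded suspension, either consists of $K(w_n)$-acyclic spectra or contains a spectrum with a $w_n$-self-map of periodicity $1$.
\end{cor}

Our spectra have very many cells, and we do not know how small an example can be. We also do not treat Krause's further operators, which correspond to the non-primitive Milnor elements.

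\subsection{Outline of our method}
Let $L$ be the sphere of dimension $|w_n|$. It is easy to find a finite complex $C$, with $c$ cells say, and maps
\[ a\colon\bS\to C,\qquad b\colon L\to C \]
such that $b=w_na$ in $K(w_n)$-homology. We want a finite spectrum on which the ratio $b/a$ acts. Adjoin a variable $x$ of degree $|w_n|$ and form the infinite complex
\[ M=C[x]/(xa-b). \]
Over $K(w_n)_{*,*}[x]$, its homology is the sum of a free module of rank $c-1$ and a cyclic module on which $x=w_n$. Thus the rank jumps exactly where $x$ has the value we want.

Jeff Smith's idempotents in the group rings of symmetric groups \cite[Appendix~C]{Ra} convert a jump in rank into a vanishing statement. They are used in this way in \cite{HS} and \cite{KL}, and together with motivic Margolis homology in \cite{BGL}. We apply them to tensor powers of $M$ formed \emph{over the polynomial algebra $\bS[x]$}. A suitable idempotent kills the free part. What remains is a finite spectrum on which $x$ acts as $w_n$.

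The difficulty is that $L$ is an odd sphere. Hence $\bS[x]$ is not even homotopy commutative, and symmetric groups do not act on these tensor powers. We use a null-homotopy of $2b$ to make $M$ a bimodule, and then construct a single map $M\otimes M\to M\otimes M$ extending the transposition of $C\sma C$. There are two obstructions, which lie in the homotopy of the smash square of the Moore spectrum. We choose $C$ so as to kill them. No relations among the transpositions are needed, because Fitting's lemma recovers an idempotent after $2$-completion.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} describes $K(w_n)$ in terms of Margolis homology and recalls the idempotents. The complex $C$ is built in Section~\ref{sec:C}, and the bimodule $M$ and its transposition in Section~\ref{sec:swap}. Section~\ref{sec:selfmap} contains the proof of Theorem~\ref{main}.

\section{The theories $K(w_n)$ and a vanishing criterion}\label{sec:prelim}

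It is convenient to complete at $2$ only in the last step. We therefore work in the $\infty$-category $\Syn$ of $2$-local even $\MU$-synthetic spectra, with its functor $\nu$ from spectra. We use the following facts.

\begin{enumerate}[(S1)]
\item $\Syn$ is stable and presentably symmetric monoidal. It is generated by the compact invertible objects $\bS^{a,b}=\Sigma^{a-2b}\nu S^{2b}$. On spectra built from even cells, $\nu$ is symmetric monoidal and preserves filtered colimits. It also preserves cofiber sequences whose three terms are such spectra \cite{Ps}.
\item After $2$-completion, $\Syn$ is equivalent to the category of cellular $\C$-motivic spectra, compatibly with smash products and spheres \cite{Ps}.
\item The cofiber $\mathrm{C}\tau$ of $\tau\in\pi_{0,-1}\bS$ is a commutative algebra. Its module category is symmetric monoidally equivalent to Hovey's stable category \cite{Ho} of even $\BP_*\BP$-comodules. For $Y$ with even cells, $\mathrm{C}\tau\sma\nu Y$ corresponds to $\BP_*Y$ \cite{GWX,Ps}.
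\item Each $\pi_{a,b}\bS$ is a finitely generated $\Z_{(2)}$-module, and \cite{DI,Ps}
\[ \pi_{0,0}\bS=\Z_{(2)},\quad \pi_{1,1}\bS=\Z/2\{\eta\},\quad \pi_{1,0}\bS=\Z/2\{\tau\eta\},\quad \pi_{2,0}\bS=\tau\cdot\pi_{2,1}\bS. \]
\item The $2$-complete $\C$-motivic sphere is nilpotent complete with respect to mod $2$ motivic homology \cite{HKO}.
\end{enumerate}

The quotient of $\BP_*\BP$ by $(2,v_1,v_2,\dots)$ is the Hopf algebra $\F[t_1,t_2,\dots]$. It has the exterior Hopf algebra on $t_{n+1}$ as a further quotient. Let $\Lambda_n=\Lambda(\sP_n)$ be the dual of this exterior algebra. The primitive element $\sP_n$ acts on the mod $2$ homology of any spectrum with even cells. On the cohomology of $\C\mathrm{P}^\infty$ it raises the generator to the power $2^{n+1}$. So it is a derivation of $\rH_*(\MU;\F)=\F[b_1,b_2,\dots]$ with
\begin{equation}\label{eq:Pb}
\sP_n(b_{2^{n+1}-1})=1,\qquad \sP_n(b_i)=0\quad\text{for } i<2^{n+1}-1.
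\end{equation}

Let $\cD_n$ be the Ind-completion of the bounded derived category of finite, evenly graded $\Lambda_n$-modules. Smashing with $\mathrm{C}\tau$ and changing Hopf algebroids gives a symmetric monoidal, colimit-preserving functor
\[ \Phi_n\colon\Syn\longrightarrow\cD_n. \]
If $Y$ has even cells, then $\Phi_n(\nu Y)=\rH_*(Y;\F)$. Since $\cD_n$ is $\F$-linear, $\Phi_n$ factors through $2$-completion.

The category $\cD_n$ is generated by the objects $\one^{a,b}=\Phi_n\bS^{a,b}$, and
\begin{equation}\label{eq:unit}
\pi_{*,*}\one=\Ext_{\Lambda_n}(\F,\F)=\F[w_n].
\end{equation}
By change of rings (see \cite{Gh,Kr}),
\[ K(w_n)_{*,*}X=w_n^{-1}\pi_{*,*}\Phi_nX. \]
The coefficients form a graded field, so this functor is symmetric monoidal. If $\Phi_nX$ is a finite $\Lambda_n$-module, then the dimension of $K(w_n)_{*,*}X$ is that of the Margolis homology $\ker\sP_n/\operatorname{im}\sP_n$.

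\begin{notn}
An object of $\cD_n$ is \emph{pure} if it is a sum of objects $\one^{2i,i}$, that is, a module on which $\sP_n$ acts trivially. We write $\bH X$ for the homology of the complex underlying $\Phi_nX$. This does not depend on $n$, and equals $\rH_{*,*}(\mathrm{C}\tau\sma X;\F)$.
\end{notn}

\begin{lem}\label{lem:homology}
Let $X$ be a finite $2$-complete spectrum.
\begin{enumerate}
\item If $\bH X=0$, then $X\simeq0$.
\item If $\Phi_nX$ is pure, then $\rH_{*,*}(X;\F)$ is free over $\F[\tau]$ on generators in bidegrees $(2i,i)$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\rH_{*,*}(X;\F)$ is a finite sum of cyclic graded $\F[\tau]$-modules. A free summand contributes one class to $\bH X$, in the bidegree of its generator. A torsion summand contributes classes in two adjacent stems. This proves (2), and together with (S5) it proves (1).
\end{proof}

The vanishing criterion is due to Smith \cite[Theorem~C.1.5]{Ra}. We include the short proof at the prime $2$.

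\begin{lem}\label{lem:smith}
Let $c\geq1$ and $k=c(c+1)/2$. There is an idempotent $e\in\Z_{(2)}[\Sigma_k]$ with the following property. If $V$ is a vector space over a graded field of characteristic $2$, then $eV^{\otimes k}\neq0$ if and only if $\dim V\geq c$.
\end{lem}

\begin{proof}
Let $e$ be the Young symmetrizer of the partition $(c,c-1,\dots,1)$ divided by the product of the hook lengths, all of which are odd. If $\dim V=d$, then $eV^{\otimes k}$ is obtained by base change from the free module $e(\Z_{(2)}^d)^{\otimes k}$. The rank of this module is the dimension of the corresponding Schur functor evaluated on $\mathbb{Q}^d$. It is nonzero exactly when $d$ is at least the number of rows.
\end{proof}

\section{A finite complex carrying $w_n$}\label{sec:C}

For $n=0$, Theorem~\ref{main} holds with $Y_0$ the sphere. From now on we fix $n\geq1$ and put
\[ m=2^{n+1}-1\geq3,\qquad L=\bS^{2m-1,m},\qquad w=w_n,\qquad \Phi=\Phi_n. \]
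We write $L^j$ for $L^{\sma j}$, and $i\colon L\to L/2$ for the inclusion of the bottom cell. By \eqref{eq:unit},
\begin{equation}\label{eq:vanish}
\pi_{4m-1,2m}\one=0\qquad\text{and}\qquad\pi_{2m+1,m+1}\one=0.
\end{equation}
The purpose of this section is to construct the following complex.

\begin{prop}\label{prop:C}
There is a finite $C\in\Syn$, with maps $a\colon\bS\to C$ and $\bar b\colon L/2\to C$, such that:
\begin{enumerate}
\item $\Phi C$ is pure, and $\Phi a$ is split injective;
\item $\Phi\bar b=\Phi a\circ\bar w$ for some $\bar w\colon\Phi(L/2)\to\one$ with $\bar w\circ \Phi i=w$;
\item for $s=1,2$, every composite $\Sigma^sL^2\to L/2\sma L/2\xrightarrow{\bar b\sma\bar b}C\sma C$ is null;
\item $\dim K(w_j)_{*,*}C<\dim\bH C$ for $j<n$.
\end{enumerate}
\end{prop}

\subsection{A first approximation}
Let $X(m)$ be the $2$-local Thom spectrum over $\Omega SU(m)$. Put $R=\nu X(m)$, with unit $a\colon\bS\to R$. We have
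\[ \Phi R=\F[b_1,\dots,b_{m-1}], \]
which is pure by \eqref{eq:Pb}. By \cite[Proposition~1.4]{DHS}, $X(m)_*X(m)$ is a polynomial algebra over $X(m)_*$ on generators of degrees $2,4,\dots,2m-2$. Applying $\nu$ gives an equivalence
\begin{equation}\label{eq:free}
R\sma R\simeq\bigvee_\alpha R\cdot z_\alpha ,
\end{equation}
in which $R$ acts through the left factor and the classes $z_\alpha$ have bidegrees of the form $(2d,d)$.

\begin{lem}\label{lem:b}
There is a map $\bar b\colon L/2\to R$ satisfying condition \textup{(2)} of Proposition~\ref{prop:C}.
\end{lem}

\begin{proof}
The first cell of $\MU$ relative to $X(m)$ has dimension $2m$ and carries $b_m$. The next cells have dimension $2m+2$. Put $R'=\nu(X(m)\cup e^{2m})$, so that there is a cofiber sequence
\[ L\xrightarrow{\ b\ }R\longrightarrow R'\longrightarrow\Sigma L. \]
The group $\pi_{2m-1,m}\Phi R$ has order $2$ and is generated by $\Phi a\circ w$. By \eqref{eq:Pb}, the extension $\Phi R'$ does not split. Hence $\Phi b=\Phi a\circ w$.

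The Hurewicz image of $v_{n+1}\in\pi_{2m}\BP\subset\pi_{2m}\MU_{(2)}$ is twice a polynomial generator. After multiplying by a unit, $v_{n+1}$ therefore defines a map $v\colon\Sigma L\to R'$ that has degree $2$ on the new cell and satisfies $\Phi v=0$. By the octahedral axiom, the fiber of $R\to R'\to\cof(v)$ is a map $\bar b\colon L/2\to R$ extending $b$.

Since $\Phi R'\to\Phi\cof(v)$ is split injective, $\Phi\bar b$ is already null in $\Phi R'$. It therefore factors through $\Phi b$, and hence through $\Phi a$. The factorization restricts to $w$ on the bottom cell, because $\Phi a$ is split injective.
\end{proof}

\subsection{The smash square of the Moore spectrum}

\begin{lem}\label{lem:moore}
Every element of $\pi_{2,0}(\bS/2\sma\bS/2)$ has the form $\tau(\alpha\sma i+i\sma\alpha')$ with $\alpha,\alpha'\in\pi_{2,1}(\bS/2)$.
\end{lem}

\begin{proof}
We use (S4) throughout. Choose $\tilde\eta\in\pi_{2,1}(\bS/2)$ projecting to $\eta$ on the top cell. The group $\pi_{2,0}(\bS/2)$ is generated by $\tau\tilde\eta$ and the image of $\pi_{2,0}\bS$, so it equals $\tau\cdot\pi_{2,1}(\bS/2)$. The group $\pi_{1,0}(\bS/2)$ is generated by $i\tau\eta$. Now consider the exact sequence
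\[ \pi_{2,0}(\bS/2)\xrightarrow{\ i\sma1\ }\pi_{2,0}(\bS/2\sma\bS/2)\longrightarrow\pi_{1,0}(\bS/2). \]
The class $\tau\tilde\eta\sma i$ maps to the generator on the right, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
We first make a finite list of classes $u\in\pi_{2d-1,d}R$, for various $d$, all with $\Phi u=0$.

For each element $o$ of the finite group $[\Sigma L^2,L/2\sma L/2]$, use \eqref{eq:free} to write
\[ (\bar b\sma\bar b)\circ o=\sum_\alpha u_\alpha z_\alpha\in\pi_{4m-1,2m}(R\sma R). \]
The sum is finite, and we put its coefficients $u_\alpha$ on the list. By Lemma~\ref{lem:b}, the map $\Phi(\bar b\sma\bar b)$ factors through $\one$. So $\Phi$ kills the left side, by \eqref{eq:vanish}. Applying $\Phi$ to \eqref{eq:free} then shows that each $\Phi u_\alpha$ is zero.

Next, for each $\alpha$ in the finite group $\pi_{2,1}(\bS/2)$, put
\[ \bar b\circ(1_L\sma\alpha)\in\pi_{2m+1,m+1}R \]
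on the list. These classes are also killed by $\Phi$, by Lemma~\ref{lem:b} and \eqref{eq:vanish}.

Let $C_\infty$ be the cofiber of the map
\begin{equation}\label{eq:kill}
\bigvee_u\Sigma^{|u|}R\longrightarrow R
\end{equation}
given by left multiplication by the classes on the list. It inherits maps $a$ and $\bar b$ from $R$. Each $u_\alpha z_\alpha$ becomes zero in $C_\infty\sma R$, which gives (3) for $s=1$. Lemma~\ref{lem:moore} gives (3) for $s=2$. Since $\Phi$ sends \eqref{eq:kill} to zero,
\[ \Phi C_\infty\simeq\Phi R\oplus\bigoplus_u\Sigma\Sigma^{|u|}\Phi R \]
is pure. Thus $C_\infty$ satisfies (1), (2) and (3).

It remains to pass to a finite stage. Write $R$ as the colimit of the objects $R_r$ obtained by applying $\nu$ to the skeleta of $X(m)$. By compactness, $C_\infty$ is the colimit of the finite objects
\[ C_r=\cof\Big(\bigvee_u\Sigma^{|u|}R_r\to R_{r'}\Big) \]
for a suitable increasing function $r\mapsto r'$. All cells of $C_r$ have bidegrees $(2d,d)$, so $\Phi C_r$ is a finite $\Lambda_n$-module. By the five lemma it is a submodule of $\Phi C_\infty$. Hence it is pure and is a direct summand of $\Phi C_\infty$.

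For large $r$, the maps $a$ and $\bar b$ lift to $C_r$ and the finitely many composites in (3) are null in $C_r\sma C_r$. Conditions (1) and (2) pass to the summand $\Phi C_r$. Finally, for large $r$ the module $\Phi_jC_r$ contains $b_{2^{j+1}-1}$ for each $j<n$. Then $\sP_j$ acts nontrivially on it, which gives (4). We take $C=C_r$ for such an $r$.
\end{proof}

\section{A transposition on the square of a bimodule}\label{sec:swap}

\subsection{Bimodules over a free algebra}
Let $\cV$ be a stable presentably symmetric monoidal $\infty$-category with unit $\one$, and let $\ell\in\cV$ be invertible. Let
\[ B=\bigoplus_{j\geq0}\ell^{\otimes j} \]
be the free associative algebra on a generator $x\colon\ell\to B$. Its augmentation ideal $I$, the fiber of $B\to\one$, is a $B$-bimodule. The bimodule $I^r=I\otimes_B\dots\otimes_BI$ is free on $\ell^{\otimes r}$ as a left module and as a right module.

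A free algebra has the standard presentation
\[ B\otimes\ell\otimes B\xrightarrow{\ x\otimes1-1\otimes x\ }B\otimes B\longrightarrow B \]
as a bimodule over itself. Apply $I^r\otimes_B-$ and map to a bimodule $N$. This gives a fiber sequence of mapping spectra
\begin{equation}\label{eq:bimod}
\map_{B\text{-}B}(I^r,N)\longrightarrow\map(\ell^{\otimes r},N)\xrightarrow{\ g\,\mapsto\, xg-gx\ }\map(\ell^{\otimes (r+1)},N).
\end{equation}
If $N=Z\otimes B$ and $g$ comes from a map $g\colon\ell^{\otimes r}\to Z$, then
\begin{equation}\label{eq:cyclic}
xg-gx=(g\otimes x)\circ(\gamma-1),
\end{equation}
naturally in $Z$ and $g$. Here $\gamma$ is the permutation of $\ell^{\otimes (r+1)}$ that moves the first factor to the end.

Now suppose that we are given $Z\in\cV$ and a bimodule map $\varphi\colon I\to Z\otimes B$. Put $Q=Z\otimes B$, and let $q\colon Q\to M$ be the cofiber of $\varphi$. For every bimodule $N$ there are equivalences
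\[ \kappa_N\colon Q\otimes_BN\simeq Z\otimes N\simeq N\otimes_BQ, \]
natural in $Z$ and $N$. The map $\kappa_Q$ is the transposition of $Z\otimes Z\otimes B$, so it is canonically its own inverse. Hence $\kappa_M$, $\kappa_Q$ and $\kappa_M^{-1}$ induce a self-map $\sigma'$ of the pushout
\[ U=(Q\otimes_BM)\sqcup_{Q\otimes_BQ}(M\otimes_BQ), \]
which exchanges its two halves.

The canonical map $U\to M\otimes_BM$ has cofiber $\Sigma I\otimes_B\Sigma I$, and so has fiber $\Sigma I^2$. Define the obstruction
\[ o(\varphi)\colon\Sigma I^2\longrightarrow U\xrightarrow{\ \sigma'\ }U\longrightarrow M\otimes_BM. \]
It is natural for maps $Z\to Z'$ and for symmetric monoidal, colimit-preserving functors. If it is null, then there is a bimodule map
\begin{equation}\label{eq:sigma}
\sigma\colon M\otimes_BM\to M\otimes_BM\qquad\text{with}\qquad\sigma\circ(q\otimes q)\simeq(q\otimes q)\circ\kappa_Q.
\end{equation}
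We call any such $\sigma$ a \emph{transposition}.

\subsection{The bimodule $M$}
Let $\cG$ be the category of $\Z$-graded objects of $\Syn$, and let $\cF$ be the category of filtered objects
\[ \cdots\longrightarrow N_j\xrightarrow{\ y\ }N_{j+1}\longrightarrow\cdots. \]
Both carry the Day convolution. We call the index $j$ the \emph{level}. There are symmetric monoidal, colimit-preserving functors
\[ \cG\longrightarrow\cF,\qquad\gr\colon\cF\longrightarrow\cG,\qquad(-)_\infty\colon\cF\longrightarrow\Syn, \]
namely the split filtration, the associated graded, and the colimit. For $Z\in\Syn$, let $Z(j)\in\cG$ denote $Z$ placed in level $j$. We use the same name for an object of $\cG$ and its image in $\cF$, and we abbreviate $Z(0)$ to $Z$.

In both categories we take $\ell=L(1)$. Since $L=\Sigma^{-1}\nu S^{2m}$, the transposition of $L\sma L$ is homotopic to $-1$. Consequently every permutation acts on a power of $\ell$ by its sign, up to homotopy.

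Consider the bimodule $J=\ell/2\otimes B$ in $\cG$. By \eqref{eq:cyclic}, we have $xi-ix=-2(i\otimes x)=0$. So, by \eqref{eq:bimod}, the map $i$ extends to a bimodule map $\iota\colon I\to J$. We fix such an extension. Together with the inclusion $I\to B$, it defines
\[ \varphi_0\colon I\longrightarrow B\oplus J=(\one\oplus\ell/2)\otimes B. \]

Now pass to $\cF$, and take $C$, $a$ and $\bar b$ from Proposition~\ref{prop:C}. Compose $\varphi_0$ with the map $\one\oplus\ell/2\to C$ whose components are $a$ and
\[ \ell/2\xrightarrow{\ \bar b\ }C(1)\xrightarrow{\ y\ }C. \]
The result is a map $\varphi\colon I\to C\otimes B$ of filtered bimodules, and we define
\[ M=\cof(\varphi). \]
Since $2b=0$, the colimit $M_\infty$ is the complex $C[x]/(xa-b)$ of the introduction.

\begin{prop}\label{prop:swap}
The filtered bimodule $M\otimes_BM$ admits a transposition.
\end{prop}

\begin{proof}
We begin in $\cG$, with $M_0=\cof(\varphi_0)$. There is a cofiber sequence $J\to M_0\to\one$. So the two maps
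\[ J\otimes_BJ\longrightarrow J\otimes_BM_0\longrightarrow M_0\otimes_BM_0 \]
have cofibers $\ell/2$ and $\one\otimes_BM_0=\cof(\ell\to\one\oplus\ell/2)$. Both are concentrated in levels $\leq1$. By \eqref{eq:bimod}, there are no nonzero maps from suspensions of $I^2$ to such bimodules. Hence $o(\varphi_0)$ lifts to a map
\[ \tilde o\colon\Sigma I^2\longrightarrow J\otimes_BJ=(L/2\sma L/2)(2)\otimes B. \]

For any $Z\in\Syn$, apply \eqref{eq:bimod} with $r=2$ and $N=Z(2)\otimes B$. The permutation $\gamma$ in \eqref{eq:cyclic} is now a $3$-cycle. A choice of homotopy $\gamma\simeq1$ splits the fiber sequence and gives an isomorphism
\[ [\Sigma I^2,Z(2)\otimes B]_{B\text{-}B}\cong[\Sigma L^2,Z]\oplus[\Sigma^2L^2,Z], \]
natural in $Z$. By Proposition~\ref{prop:C}(3), the composite
\[ \Sigma I^2\xrightarrow{\ \tilde o\ }(L/2\sma L/2)(2)\otimes B\xrightarrow{\ \bar b\sma\bar b\ }(C\sma C)(2)\otimes B \]
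is therefore null. By naturality, $o(\varphi)$ factors through the image of this composite in $\cF$. So $o(\varphi)$ is null.
\end{proof}

\section{A $w_n$-self-map of periodicity $1$}\label{sec:selfmap}

Let $c=\dim\bH C$, and let $k$ and $e\in\Z_{(2)}[\Sigma_k]$ be as in Lemma~\ref{lem:smith}. Consider the filtered bimodule
\[ W=M\otimes_B\dots\otimes_BM\qquad(k\text{ factors}), \]
together with the map $q^{\otimes k}\colon C^{\sma k}\otimes B\to W$.

Choose a transposition $\sigma$ by Proposition~\ref{prop:swap}. Write each permutation occurring in $e$ as a word in adjacent transpositions, and replace each letter by the corresponding map $1\otimes\sigma\otimes1$. This produces a bimodule endomorphism $\tilde e$ of $W$. It need not be idempotent, but \eqref{eq:sigma} gives
\begin{equation}\label{eq:intertwine}
\tilde e\circ q^{\otimes k}\simeq q^{\otimes k}\circ e.
\end{equation}
This is the only property of $\tilde e$ that we use.

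\subsection{A finite summand}
As a left module, $W$ is a finite extension of free modules on objects $Z(r)$ with $Z$ finite. So each level $W_j$ is finite. The filtration and the left action give maps
\[ y\colon W_j\to W_{j+1},\qquad x\colon L\sma W_j\to W_{j+1}, \]
both of which commute with $\tilde e$ up to homotopy.

By (S4), the ring of homotopy classes of self-maps of the $2$-completion of $W_j$ is a finitely generated $\Z_2$-module. In such a ring, the powers $\tilde e^{\,r!}$ converge $2$-adically to an idempotent $\varepsilon_j$ as $r\to\infty$. Let $X_j$ be the corresponding summand of the completion of $W_j$. By continuity, $x$ and $y$ commute with these idempotents. They therefore restrict to maps
\[ y\colon X_j\to X_{j+1},\qquad x\colon L\sma X_j\to X_{j+1}. \]
For fixed $j$ and large $r$ we have $\Phi\varepsilon_j=\Phi\tilde e^{\,r!}$. In particular, $\bH X_j$ is the Fitting summand of $\bH W_j$ on which $\tilde e$ is invertible.

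\begin{lem}\label{lem:stable}
For $j\geq k$, the map $y\colon X_{j-1}\to X_j$ is an equivalence.
\end{lem}

\begin{proof}
The functor $\gr$ sends $y\colon C(1)\to C$ to zero, so $\gr\varphi$ is the composite $I\to B\xrightarrow{a}C\otimes B$. With $\overline C=\cof(a)$, we obtain a cofiber sequence of graded bimodules
\[ \one\longrightarrow\gr M\longrightarrow\overline C\otimes B. \]
Consequently the fiber of $\gr W\to\overline C^{\sma k}\otimes B$ is a finite extension of the objects
\[ \overline C^{\sma (k-r-1)}\otimes\big(\one\otimes_B(\gr M)^{\otimes_Br}\big),\qquad 0\leq r\leq k-1. \]
The object with index $r$ is concentrated in levels $\leq r$. Hence for $j\geq k$ the map $\gr_j(q^{\otimes k})$ is identified with the projection
\[ C^{\sma k}\sma L^j\longrightarrow\overline C^{\sma k}\sma L^j\simeq\gr_jW. \]

This projection is surjective on $\bH$. By \eqref{eq:intertwine}, $\tilde e$ therefore acts on $\bH\gr_jW$ as $e$ acts on $(\bH\,\overline C)^{\otimes k}$. Since $\dim\bH\,\overline C=c-1$, that action is zero by Lemma~\ref{lem:smith}.

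Taking the summand on which $\tilde e$ is invertible is an exact functor on finite-dimensional $\F[\tilde e]$-modules. The long exact sequence of $W_{j-1}\to W_j\to\gr_jW$ now shows that $\bH X_{j-1}\to\bH X_j$ is an isomorphism. Apply Lemma~\ref{lem:homology}(1) to the cofiber.
\end{proof}

We can now define a finite $2$-complete spectrum with a self-map:
\begin{equation}\label{eq:X}
X=X_k,\qquad f\colon L\sma X_k\xrightarrow{\ x\ }X_{k+1}\xrightarrow{\ y^{-1}\ }X_k.
\end{equation}

\subsection{The effect on $K(w_n)$-homology}
In this subsection we work in $\cD_n$. We write $\ell=\Phi L$, and $B$ and $I$ now denote the free algebra on this object and its augmentation ideal. Thus $\pi_{*,*}B=\F[w,x]$.

By Proposition~\ref{prop:C}(1), we have $\Phi C=\one\oplus C'$, where $C'$ is pure and the first summand is included by $\Phi a$. By Proposition~\ref{prop:C}(2), the bimodule map $\Phi\varphi_\infty$ factors through $\Phi a\otimes B$, by way of a bimodule map
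\[ \psi\colon I\longrightarrow B \]
which sends the generator to $x+w$. With $D=\cof(\psi)$, we get splittings of bimodules
\begin{equation}\label{eq:split}
\Phi M_\infty\simeq D\oplus(C'\otimes B),\qquad\Phi W_\infty\simeq T\oplus(C'^{\otimes k}\otimes B).
\end{equation}
Here $T$ is a finite sum of terms $C'^{\otimes (k-r)}\otimes D^r$ with $r\geq1$, and $D^r$ denotes the $r$-fold tensor power over $B$.

\begin{lem}\label{lem:D}
Let $r\geq1$. The underlying object of $D^r$ is pure, the canonical map $\one\to B\to D^r$ is split injective, and the left action $x\colon\ell\otimes D^r\to D^r$ is multiplication by $w$.
\end{lem}

\begin{proof}
We have $\pi_{*,*}D=\F[w,x]/(x+w)$, so $\one\to D$ is an equivalence of underlying objects.

The left action of $x$ and multiplication by $w$ are two maps of right $B$-modules $\ell\otimes D\to D$. As a right module, $D$ is the cofiber of a map $\ell\otimes B\to B$. This gives an exact sequence
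\[ [\Sigma\ell^{\otimes2},D]\longrightarrow[\ell\otimes D,D]_B\longrightarrow[\ell,D]. \]
Our two maps have the same image on the right. The group on the left is $\pi_{4m-1,2m}\one$, which is zero by \eqref{eq:vanish}. So the two maps are homotopic as right module maps. It follows that $x$ acts as $w$ on $D\otimes_BN$ for every left module $N$, and in particular on $D^r$.

The underlying object of $D^{r+1}=D\otimes_BD^r$ is the cofiber of
\[ x+w\colon\ell\otimes D^r\to D^r, \]
and we have just shown that this map is null. Hence $D^{r+1}\simeq D^r\oplus\Sigma^{2m,m}D^r$. The remaining assertions follow by induction.
\end{proof}

\begin{prop}\label{prop:X}
The object $\Phi X$ is nonzero and pure, and $f$ acts on $\pi_{*,*}\Phi X$ as multiplication by $w$.
\end{prop}

\begin{proof}
The idempotents $\varepsilon_j$ induce an $\F[w,x]$-linear idempotent $\varepsilon$ of
\[ \operatorname{colim}_j\pi_{*,*}\Phi W_j=\pi_{*,*}\Phi W_\infty. \]
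By Lemma~\ref{lem:stable}, its image is $\pi_{*,*}\Phi X$, and $x$ acts on this image as $f$.

Since $X$ is finite, $\pi_{*,*}\Phi X$ is finitely generated over $\F[w]$. On the other hand, $\pi_{*,*}(C'^{\otimes k}\otimes B)$ is free over $\F[w,x]$. So it has no nonzero $\F[w,x]$-submodule that is finitely generated over $\F[w]$. By \eqref{eq:split}, $\pi_{*,*}\Phi X$ is therefore contained in $\pi_{*,*}T$, and it is a retract of $\pi_{*,*}T$.

By Lemma~\ref{lem:D}, the module $\pi_{*,*}T$ is free over $\F[w]$ on generators in bidegrees $(2i,i)$, and $x$ acts on it as $w$. Both properties pass to retracts. Thus $\Phi X$ is pure and $f$ acts as $w$.

Finally, $q^{\otimes k}$ induces a map
\[ \F[w]\otimes(\bH C)^{\otimes k}=\pi_{*,*}\Phi(C^{\sma k})\longrightarrow\pi_{*,*}\Phi W_\infty. \]
In terms of \eqref{eq:split}, it comes from a sum of the maps $\one\to B$ and $\one\to D^r$, tensored with powers of $C'$. So it is injective, by Lemma~\ref{lem:D}. By \eqref{eq:intertwine}, it carries the image of $e$ into the image of $\varepsilon$. The image of $e$ is nonzero by Lemma~\ref{lem:smith}, because $\dim\bH C=c$. Hence $\Phi X\neq0$.
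\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (S2), we may regard the object $X$ of \eqref{eq:X} as a finite $2$-complete $\C$-motivic spectrum. Inverting $w$ in Proposition~\ref{prop:X} shows that $f$ is a $w_n$-self-map of $X$ of periodicity $1$.

To arrange (ii), let $Z$ be the $2$-completion of the summand of $C^{\sma k}$ cut out by $e$, and put
\[ Y_n=X\sma Z. \]
For every $j$ we have
\[ K(w_j)_{*,*}Z=e\,\big(K(w_j)_{*,*}C\big)^{\otimes k}. \]
By Lemma~\ref{lem:smith} and parts (4) and (1) of Proposition~\ref{prop:C}, this is zero for $j<n$ and nonzero for $j=n$. The K\"unneth isomorphism now gives (ii), and shows that $f\sma1$ is a $w_n$-self-map of $Y_n$ of periodicity $1$.

The object $\Phi Z$ is a retract of a pure object, so $\Phi Y_n=\Phi X\otimes\Phi Z$ is pure. Lemma~\ref{lem:homology}(2) gives (i).
\end{proof}

\end{document}
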